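\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\p{\partial}
\def\bp{\langle A\rangle}
\def\reg{H\setminus\Sigma}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\begin{document}
\begin{center}\Large\bf Skin Uniformity in High Dimensions\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\tableofcontents}

\section{Introduction}

The curvature of an area minimizing hypersurface $H^n$ may concentrate on complicated sets, both near the singular set $\Sigma$ and away from it. Lohkamp \cite{L1} proved that one can always travel around these sets. Any two points are joined by a curve of controlled length along which the regularity scale grows linearly with the distance travelled from the nearer endpoint. This is the \emph{skin uniformity} of $\reg$.

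One constant $c_n$ serves all minimizers in $\R^{n+1}$. It comes from a compactness argument, which says nothing about its size. In this paper we determine its rate of growth:
\[ c_n=n^{1+o(1)}. \]

$\bullet$ Every area minimizing boundary in $\R^{n+1}$ is skin uniform with a constant of at most $n$ times a fixed power of $\log n$.

$\bullet$ The same bound holds at small scales on every compact area minimizer in a Riemannian manifold.

$\bullet$ On certain minimizing cones the constant is at least a fixed multiple of $n$, whichever skin transform is used.

\subsection{General Overview}

\head{Earlier Work} The proof in \cite{L1} derives the connectedness of $\reg$ from the isoperimetric inequality of Bombieri and Giusti \cite{BG} and makes it quantitative by compactness. In \cite{L2} the theorem is extended to almost minimizers and used to construct hyperbolic unfoldings, on which the potential theory of \cite{L3} is built. These papers give no bound for $c_n$, and we know of none elsewhere.

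Making the usual arguments effective would not give a polynomial bound, since each comparison of a ball with its double costs a factor $2^n$. We work instead with Gaussian densities and with Brownian motion on $\reg$.

\head{Thin Sets} Call a point \emph{thin} at scale $s$ when its Gaussian density at time $s^2$ exceeds $1$ by a small absolute amount. At all other points, $|A|\le C\sqrt{\log n}/s$. From a calibration we derive a Hardy inequality for the density with a constant independent of $n$. It implies that Brownian motion at distance $R$ from its starting point is unlikely to be thin at scales well below $R/n$.

\head{Crossing Thin Sets} This holds at any given time, but the path may still meet thin sets many times on its way. So it cannot itself be turned into the desired curve. We have to show that its \emph{endpoints} are joined by a short curve avoiding the thin sets. Two facts give this. First, points whose Gaussian neighborhood is thin in a noticeable proportion are so rare that the path misses them altogether. Second, Brownian motions from two points which are close in $\R^{n+1}$ have overlapping laws. This connects most of each Gaussian neighborhood along the path outside the thin sets.

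The second fact rests on Neel's coupling of Brownian motions on minimal surfaces in $\R^3$ \cite{N}, which we carry over to hypersurfaces. It replaces the Bombieri--Giusti inequality. The cones used for the lower bound were shown to be minimizing by Cui \cite{Cu}.

\subsection{Statement of the Results}

\head{Setup and Notations} An \emph{oriented minimal boundary} is a nonempty boundary $H=\p E$ of a set $E\subset\R^{n+1}$ which minimizes perimeter under compact perturbations. Its second fundamental form is $A$. For $x\in H$ we use the regularity scale, cf.\ \cite{CN},
\[ \delta(x):=\sup\{r\ge0 \mid B_r(x)\cap\Sigma=\emptyset \text{ and } r|A|\le1 \text{ on } H\cap B_r(x)\}, \]
where $B_r(x)$ is the open \emph{ambient} ball. This function vanishes exactly on $\Sigma$, and it is $1$-Lipschitz unless it is identically $\infty$.

Every skin transform $\bp$ in the sense of \cite{L1} satisfies $\bp\ge|A|$, and one writes $\delta_{\bp}=1/\bp$. The basic example is the metric skin transform $\bp_1$. Here $\delta_{\bp_1}$ is defined like $\delta$, but with intrinsic balls, so that $\delta\le\delta_{\bp_1}$.

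For a point $z$ on a curve $\gamma$, let $l_{min}(\gamma(z))$ be the length of the shorter of the two parts into which $z$ cuts $\gamma$. The space $\reg$ is \emph{$c$-skin uniform} if any $p,q\in\reg$ are joined by a curve $\gamma\subset\reg$ with
\[ l(\gamma)\le c\cdot d_H(p,q)\quad\text{and}\quad l_{min}(\gamma(z))\le c\cdot\delta_{\bp}(z)\ \text{ for all } z\in\gamma. \]
Let $c_n$ be the infimum of those $c$ which work, with $\bp=\bp_1$, for all oriented minimal boundaries in $\R^{n+1}$.

\begin{theorem}[\textbf{Growth of the Skin Uniformity Constant}]\label{T1}
There is an absolute constant $C$ such that, with $K_n:=C\,n\,(\log 2n)^C$, the following holds for all $n\ge2$.
\begin{enumerate}
\item[(i)] Any two points $p,q$ of an oriented minimal boundary $H\subset\R^{n+1}$ are joined by a curve $\gamma$, lying in $\reg$ except possibly for its endpoints, with
\begin{equation}\label{main}
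l(\gamma)\le K_n\cdot|p-q|\quad\text{and}\quad l_{min}(\gamma(z))\le K_n\cdot\delta(z)\ \text{ for all } z\in\gamma.
\end{equation}
\item[(ii)] For $n\ge15$ there is an area minimizing cone in $\R^{n+1}$ whose regular part is not $c$-skin uniform for any $c<\frac3{10}(n-14)$ and any skin transform.
\end{enumerate}
In particular, $\frac3{10}(n-14)\le c_n\le C\,n\,(\log2n)^C$.
\end{theorem}

\head{Remark 1} The exponent of $n$ is optimal. We have not been able to decide whether the logarithmic factor is needed, so the statement $c_n=O(n)$ remains open. Since (\ref{main}) uses the Euclidean distance, it also gives $d_H(p,q)\le K_n|p-q|$.

\medskip
The Hardy inequality of \cite{L1} also comes with an unspecified dimensional constant. On the way to Theorem \ref{T1} we show that the dimension barely affects it.

\begin{theorem}[\textbf{Hardy Inequalities}]\label{T2}
Let $H\subset\R^{n+1}$ be an oriented minimal boundary and $\Theta(x,t):=\int_H(4\pi t)^{-n/2}e^{-|y-x|^2/4t}\,dy$. For all $f\in C_c^\infty(\reg)$ and $t>0$,
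\[ \int_H(\Theta(\cdot,t)-1)\,f^2\le21\,t\int_H|\nabla f|^2\qquad\text{and}\qquad\int_H\frac{f^2}{\delta^2}\le C\log n\int_H|\nabla f|^2, \]
with an absolute constant $C$.
\end{theorem}

On a compact minimizer the global constant depends on the size of $H$. At small scales the Euclidean bound persists.

\begin{theorem}[\textbf{Compact Minimizers}]\label{T3}
Let $H$ be a compact locally area minimizing hypersurface without boundary in a smooth compact Riemannian manifold $M^{n+1}$. There is an $r_H>0$ such that Theorem \ref{T1}(i), with $d_M(p,q)$ in place of $|p-q|$, holds for all $p,q\in H$ with $d_M(p,q)\le r_H$.
\end{theorem}

\head{Conventions} The letter $C$ denotes absolute constants, which may change from line to line. We set
\[ \la:=\log n,\qquad \ve:=10^{-7}. \]
In the proofs of the upper bounds we assume that $n\ge n_0$ for a large absolute constant $n_0$. Thus we freely use inequalities like $C\le\la$ or $\la^C\le n$. Smaller dimensions follow by passing to $H\times\R^{n_0-n}$, or to the product with a flat torus in Theorem \ref{T3}. This does not change $\delta$ or $\Theta$, and projection to $H$ shortens every subarc of a curve. For Theorem \ref{T2}, multiply $f$ by a widely spread cut-off function on $\R^{n_0-n}$.

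\head{Organization of the Paper} \textbf{Chapter 2} relates Gaussian densities to curvature. In \textbf{Chapter 3} we prove Theorem \ref{T2} and estimate the thin sets. \textbf{Chapter 4} contains the proofs of Theorems \ref{T1}(i) and \ref{T3}, and \textbf{Chapter 5} that of Theorem \ref{T1}(ii). The \textbf{Appendix} checks that the cones used there are minimizing. For the standard regularity and compactness theory we refer to \cite{Gi}.

\section{Gaussian Densities and Curvature}

We first collect some properties of Gaussian densities and then prove a curvature estimate with almost no dependence on $n$. Until Ch.\ref{compact}, $H=\p E\subset\R^{n+1}$ is an oriented minimal boundary with outer normal $\nu$.

\subsection{Densities, Brownian Motion and Calibrations}

For $z,x\in\R^{n+1}$ and Borel sets $B\subset H$ we put
\[ \rho_t(z):=(4\pi t)^{-n/2}e^{-|z|^2/4t},\qquad \Theta_B(x,t):=\int_B\rho_t(y-x)\,dy,\qquad\Theta=\Theta_H. \]
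The heat kernel of $\R^{n+1}$ is $g_t:=\rho_t/\sqrt{4\pi t}$. Let $\omega_n$ be the volume of the unit ball in $\R^n$. Comparison with the sphere gives
\begin{equation}\label{area}
Vol_n(H\cap B_r(x))\le\tfrac12Vol_n(\p B_r)\le n\,\omega_nr^n,\quad\text{and hence}\quad\Theta\le n.
\end{equation}
Since $H$ is minimal, we have for $y\in\reg$
\begin{equation}\label{heat}
(\p_t-\Delta_{H,y})\rho_t(y-x)=w^2\rho_t(y-x),\qquad w:=\langle y-x,\nu(y)\rangle/2t.
\end{equation}
By stationarity, tangential gradients and Laplacians integrate to zero over $H$. Therefore $\p_t\Theta=\int_Hw^2\rho_t$ and $\nabla\Theta=\int_Hw\nu\rho_t$, so that $|\nabla\Theta|^2\le\Theta\,\p_t\Theta$. Integration along a segment in space-time gives the familiar inequality
\begin{equation}\label{harnack}
\Theta(y,s)\le\Theta(x,t)\cdot e^{|x-y|^2/4(t-s)},\qquad 0<s<t.
\end{equation}
In particular $\Theta(x,t)$ is nondecreasing in $t$. Its limits for $t\to0$ and $t\to\infty$ are the densities of $H$ at $x$ and at infinity.

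\head{Brownian Motion} Let $X_t$ be the diffusion on $\reg$ with generator $\Delta_H$. We write $\P_x$ for its law when started at $x$, and $p_t$ for its transition density. If $\Pi_x$ is the projection onto $T_xH$ and $W$ is a standard Brownian motion in $\R^{n+1}$, minimality means that $X$ solves the It\^o equation $dX=\sqrt2\,\Pi_X\,dW$.

The process lives forever. Indeed, $|\cdot-y|^{2-n}$ is superharmonic on $\reg$, so $X$ hits $B_r(y)$ with probability at most $(r/|x-y|)^{n-2}$. As $\dim\Sigma\le n-7$, it almost surely does not converge to a point of $\Sigma$. But a martingale with quadratic variation $2nt$ converges in $\R^{n+1}$ at any finite lifetime.

By (\ref{heat}), $\rho_t$ is a supersolution of the heat equation. This gives the comparison of Cheng, Li and Yau \cite{CLY}, $p_t(x,y)\le\rho_t(y-x)$. Thus
\begin{equation}\label{dom}
\P_x(X_t\in B)\le\Theta_B(x,t),\qquad\text{and}\qquad\Theta\ge1\text{ on }H.
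\end{equation}
Applying (\ref{heat}) in the other variable, we get for $x\in\reg$
\begin{equation}\label{defect}
D(x,t):=(\p_t-\Delta_H)\Theta(x,t)=\frac1{4t^2}\int_H\langle y-x,\nu(x)\rangle^2\rho_t(y-x)\,dy\ge0.
\end{equation}

\head{Calibrations} The next lemma is a form of Federer's duality \cite{F}.

\begin{lemma}\label{cal}
There is a measurable vector field $\xi$ on $\R^{n+1}$ with $|\xi|\le1$, with $\dv\xi=0$ in the sense of distributions, and with
\begin{equation}\label{trace}
\int_Hv=\int_E\xi\cdot\nabla v\le\frac12\int_{\R^{n+1}}|\xi\cdot\nabla v|\le\frac12\int_{\R^{n+1}}|\nabla v|
\end{equation}
for all Lipschitz functions $v$ such that $v$ and $\nabla v$ decay exponentially.
\end{lemma}

\begin{proof}
By the coarea formula, $1_E$ minimizes total variation under compactly supported perturbations. Let $v,u\in C_c^\infty(\R^{n+1})$ and compare $1_E$ with $(1-sv)1_E-su$ for small $s>0$. We get $\int_Hv\le\|1_E\nabla v+\nabla u\|_{L^1}$. So $1_E\nabla v+\nabla u\mapsto\int_Hv$ is a well-defined linear functional of norm at most $1$ on a subspace of $L^1(\R^{n+1},\R^{n+1})$. By Hahn--Banach it is represented by a field $\xi$ with $|\xi|\le1$.

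The case $v=0$ gives $\dv\xi=0$. Hence the integrals of $\xi\cdot\nabla v$ over $E$ and over its complement are opposite, and (\ref{trace}) follows. It extends to the stated class by approximation.
\end{proof}

\begin{lemma}[\textbf{Gradient Bounds and Concentration}]\label{conc}
Let $B,B'\subset H$ be Borel sets of positive measure.
\begin{enumerate}
\item[(i)] $t\,|\nabla\log\Theta_B(\cdot,t)|^2\le\log(n/\Theta_B(\cdot,t))$ on $\R^{n+1}$. In particular, $\min\{\Theta_B(\cdot,t),2\}$ is Lipschitz with constant $2\sqrt{\la/t}$.
\item[(ii)] If $\Theta_B(x,t)\ge1/n$ and $\Theta_{B'}(x,t)\ge1/n$, then the Euclidean distance of $B$ and $B'$ is less than $\la\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b=\nabla\log\Theta_B(x,t)$. The mean of $y-x$ under the probability measure $1_B\rho_t(y-x)dy/\Theta_B$ is $2tb$. By Jensen's inequality and (\ref{area}),
\[ \Theta_B\,e^{2t|b|^2}\le\int_He^{\langle b,y-x\rangle}\rho_t(y-x)\,dy=e^{t|b|^2}\Theta(x+2tb,t)\le n\,e^{t|b|^2}. \]

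(ii) We may take $x=0$ and $t=1$. Let $B^+$ be the $1$-neighborhood of $B$ in $\R^{n+1}$. Apply (\ref{trace}) to $v=(1-\dist(\cdot,B))_+\,\rho_1$:
\[ \frac1n\le\sqrt\pi\int_{B^+}\Big(1+\frac{|y|}2\Big)g_1\le C\sqrt n\,\Big(\int_{B^+}g_1\Big)^{1/2}. \]
So $B^+$ and $B'^+$ have $g_1$-measure at least $n^{-3}/C$. Gaussian concentration \cite{Le} says that the product of the $g_1$-measures of two sets at distance $R$ is at most $e^{-R^2/8}$. Hence $\dist(B,B')\le2+C\sqrt\la<\la$.
\end{proof}

\subsection{The Curvature Estimate}

We follow the point selection scheme of White's local regularity theorem \cite{W}. The following lemma replaces its compactness step. It holds in every dimension.

\begin{lemma}\label{gap}
Let $\theta=10^{-4}$ and $|A|(x)=1$. Suppose that, with $\P_x$-probability at least $1-10\ve$, we have $|A|(X_u)<5$ for all $u\le\theta$. Then $\Theta(x,\theta)\ge1+10\ve$.
\end{lemma}

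\begin{proof}
The process $\Theta(X_u,\theta-u)+\int_0^uD(X_v,\theta-v)dv$ is a nonnegative local martingale, and $\Theta\ge1$ on $H$. Thus $\Theta(x,\theta)-1\ge\E_x\int_0^\theta D(X_u,\theta-u)du$. By (\ref{dom}) and (\ref{defect}),
\[ D(z,s)\ge\frac1{4s^2}\E_z\langle X_s-z,\nu(z)\rangle^2=\frac1{2s^2}\int_0^s\E_z\big[1-\langle\nu(X_v),\nu(z)\rangle^2\big]dv. \]
The Markov property now gives
\begin{equation}\label{tilt}
\Theta(x,\theta)-1\ge\frac1{2\theta^2}\iint_{0<u<v<\theta}\E_x\big[1-\langle\nu(X_u),\nu(X_v)\rangle^2\big]\,du\,dv.
\end{equation}

Let $\sigma$ be the first time at which $|A|(X)=5$. Simons' inequality $\Delta|A|^2\ge-2|A|^4$ shows that $\E_x|A|^2(X_{v\wedge\sigma})\ge1-1250v$. So for $v\le\theta$,
\[ \E_x\big[|A|^2(X_v);\,v<\sigma\big]\ge1-1250\theta-250\ve\ge1/2. \]
For a fixed unit vector $e$, the function $c=\langle\nu,e\rangle$ satisfies $\Delta c=-|A|^2c$ and $|\nabla c|^2\le|A|^2(1-c^2)$. Hence $\Delta(1-c^2)\ge2|A|^2-4|A|^2(1-c^2)$.

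Fix $u$ and put $m(v)=\E_x[1-\langle\nu(X_{u\wedge\sigma}),\nu(X_{v\wedge\sigma})\rangle^2]$. Then $m(u)=0$ and $m'\ge1-100m$ on $[u,\theta]$, so $m(v)\ge(v-u)/2$. The integrand in (\ref{tilt}) is therefore at least $(v-u)/2-10\ve$. We conclude that $\Theta(x,\theta)-1\ge\theta/24-10\ve/4>10\ve$.
\end{proof}

\begin{proposition}[\textbf{Curvature Estimate}]\label{eps}
If $x\in H$ and $\Theta(x,t)\le1+3\ve$, then $x\notin\Sigma$ and $|A|(x)\le C\sqrt{\la/t}$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Density of Singular Points)} We claim that singular points have density at least $1+10\ve$. Otherwise Federer's dimension reduction gives a minimizing cone with an isolated singularity and density below $1+10\ve$. By Hardt and Simon \cite{HS}, there is a smooth oriented minimal boundary asymptotic to this cone. Its curvature tends to $0$ at infinity and does not vanish identically. After scaling, $|A|$ has the maximum value $1$. By monotonicity all its Gaussian densities are below $1+10\ve$. This contradicts Lemma \ref{gap}.

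\textbf{Step 2 (Point Selection)} On $(\reg)\times(0,\infty)$ let
\[ Q(x,t):=|A|(x)\sqrt t\,\big(1+4\ve-\Theta(x,t)\big)_+. \]
This function is bounded. If $Q(x_i,t_i)\to\infty$, translate and scale so that $x_i=0$ and $t_i=1$. A subsequence converges to a minimizer with $\Theta(0,1)\le1+4\ve$. By Step 1 it is regular at $0$. The convergence is then smooth near $0$, a contradiction.

Choose $(x,t)$ with $Q(x,t)\ge\frac12\sup Q$ and suppose that $Q(x,t)\ge2000\sqrt\la$. Scale so that $|A|(x)=1$, and put $\chi=1+4\ve-\Theta(x,t)$. Then $\chi\sqrt t\ge2000\sqrt\la$, and in particular $t\ge1$.

Let $V_u=\Theta(X_u,t-u)$ for $u\le\theta$. As long as $V_u\le V_0+\chi/2$, the choice of $(x,t)$ gives $|A|(X_u)\le4\sqrt{t/(t-\theta)}<5$. By (\ref{defect}), $V$ has nonpositive drift. By Lemma \ref{conc}(i), its quadratic variation during this period is at most $8\theta\la/(t-\theta)\le\la/t$. By Doob's inequality, $V$ reaches $V_0+\chi/2$ with probability at most $4\la/(t\chi^2)\le10\ve$.

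Now Lemma \ref{gap} gives $\Theta(x,t)\ge\Theta(x,\theta)\ge1+10\ve$, which contradicts $\chi>0$. Thus $\sup Q\le4000\sqrt\la$.
\end{proof}

\begin{corollary}\label{thick}
If $x\in H$ and $\Theta(x,s^2)\le1+2\ve$, then $\delta(x)>s/\la$.
\end{corollary}

\begin{proof}
For $y\in H\cap B_{2s/\la}(x)$, (\ref{harnack}) gives $\Theta(y,s^2/2)\le(1+2\ve)e^{2/\la^2}\le1+3\ve$. So $y$ is regular and $|A|(y)\le C\sqrt\la/s\le\la/2s$.
\end{proof}

\section{Hardy Inequalities and Thin Sets}

The \emph{thin set} at scale $s>0$ is
\[ S(s):=\{x\in H\mid\Theta(x,s^2)>1+\ve\}. \]
We show that its size is of order $s^\kappa$ for an absolute exponent $\kappa>2$. The strict inequality matters, because Brownian motion avoids sets of codimension greater than $2$.

\subsection{Hardy Inequalities on $\reg$}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1 (Tilt of the Calibration)} Let $\phi=f^2$, extended to a test function on $\R^{n+1}\setminus\Sigma$, and let $J=\int_H|\nabla f|^2$. With $\xi$ from Lemma \ref{cal}, put
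\[ \xi_t=\xi*g_t,\qquad e(x,t)=1-\langle\xi_t(x),\nu(x)\rangle,\qquad\mathcal E(t)=\int_He(\cdot,t)\,\phi. \]
We have $\int_H\phi\,\xi_t\cdot\nu=\int_E\xi_t\cdot\nabla\phi\to\int_H\phi$ for $t\to0$. So $\mathcal E(0+)=0$. Since $|\xi|\le1$,
\begin{equation}\label{var}
\int_{\R^{n+1}}|\xi(y)-\nu(x)|^2g_t(y-x)\,dy\le2e(x,t).
\end{equation}
For a unit vector $b$ we have $\int\p_bg_t=0$ and $\int(\p_bg_t)^2/g_t=1/2t$. Hence $|\p_b\xi_t(x)|\le\sqrt{e(x,t)/t}$.

Let $F_{ij}=\p_i\xi_t^j-\p_j\xi_t^i$. As $\dv\xi_t=0$, we have $\p_t\xi_t^j=\sum_i\p_iF_{ij}$. By antisymmetry, $\sum_{i,j}\int_H\nu_j\,\p_i(\phi F_{ij})=\sum_{i,j}\int_E\p_j\p_i(\phi F_{ij})=0$. Therefore
\[ \mathcal E'(t)=\int_HF(\nabla^H\phi,\nu)\le\frac2{\sqrt t}\int_H|\nabla^H\phi|\sqrt e\le4\sqrt{J\mathcal E/t}, \]
and so $\mathcal E(t)\le16\,tJ$.

\textbf{Step 2 (The Density)} Let $v(y)=\int_H\phi(x)\rho_t(y-x)dx$. Split the gradient of the kernel into its tangential and normal parts at $x$, and integrate the tangential part by parts. This gives
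\[ \nabla v(y)=\int_H\Big(\nabla^H\phi(x)-\phi(x)\frac{\langle y-x,\nu(x)\rangle}{2t}\,\nu(x)\Big)\rho_t(y-x)\,dx. \]
Insert this in $\int_H\Theta\phi=\int_Hv\le\frac12\int|\xi\cdot\nabla v|$. For the normal term we use $\int_{\R^{n+1}}|\langle z,\nu\rangle|\rho_t(z)dz=4t$. In the tangential term we may replace $\xi(y)$ by $\xi(y)-\nu(x)$ and use (\ref{var}). The result is the first inequality of the theorem:
\[ \int_H(\Theta-1)\phi\le\sqrt{2\pi t}\int_H|\nabla^H\phi|\sqrt e\le2\sqrt{2\pi t\,J\mathcal E}\le8\sqrt{2\pi}\,tJ\le21\,tJ. \]
It extends to Lipschitz functions $f$ with compact support in $\reg$.

\textbf{Step 3 (Summation over Scales)} If all $S(s)$ are empty, then $\delta\equiv\infty$ by Proposition \ref{eps}. Otherwise define the $1$-Lipschitz function
\[ r(x):=\inf\{s+|x-y|\mid s>0,\ y\in S(s)\}. \]
We have $r\le s$ on $S(s)$. Conversely, if $r(x)<s$, then (\ref{harnack}) gives
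\[ \Theta(x,(1+1/\ve)s^2)\ge(1+\ve)e^{-\ve/4}\ge1+\ve/2. \]
So $r>0$ on $\reg$, and Step 2 gives $\int_{\{r<s\}}f^2\le C_0s^2\int_H|\nabla f|^2$ with $C_0$ absolute. Apply this to $f\cdot e^{-b|\log(r/s)|}$, $b>0$, and integrate against $s^{-3}ds$ over $(0,\infty)$:
\[ \frac1{2+2b}\int_H\frac{f^2}{r^2}\le\frac{2C_0}b\int_H|\nabla f|^2+2C_0b\int_H\frac{f^2}{r^2}. \]
For small $b$ the last term can be absorbed. Thus, with $C_1$ absolute,
\begin{equation}\label{hardy}
\int_Hf^2/r^2\le C_1\int_H|\nabla f|^2.
\end{equation}
Finally, for $s=r(x)/2$ the ball $B_s(x)$ misses $S(s)$. Proposition \ref{eps} shows that $r\le C\sqrt\la\,\delta$. This proves the second inequality.
\end{proof}

Hardy inequalities are known to improve themselves, cf.\ \cite{KZ}. Because $C_1$ is absolute, the gain is independent of $n$.

\begin{corollary}\label{kappa}
There is an absolute $\kappa\in(2,3]$ such that
\begin{equation}\label{hk}
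\int_{S(s)}v\le Cs^\kappa\int_H|\nabla\log v|^\kappa\,v
\end{equation}
for all smooth $v>0$ on $\R^{n+1}$ for which both integrands decay exponentially. In particular, for all $x$, $s$ and $t$,
\begin{equation}\label{crude}
\Theta_{S(s)}(x,t)\le n^3(s/\sqrt t)^\kappa.
\end{equation}
\end{corollary}

\begin{proof}
Choose $\kappa\in(2,3]$ with $C_1(\kappa-2)^2\le1$. For $0\le\phi\in C_c^\infty(\reg)$ put $f=r^{1-\kappa/2}\phi^{\kappa/2}$. Then
\[ |\nabla f|^2\le\tfrac12\kappa^2(\phi/r)^{\kappa-2}|\nabla\phi|^2+\tfrac12(\kappa-2)^2(\phi/r)^\kappa. \]
Insert this in (\ref{hardy}), absorb the last term and use H\"older's inequality. We get $\int_H(\phi/r)^\kappa\le C\int_H|\nabla\phi|^\kappa$. By (\ref{area}) and $\dim\Sigma\le n-7$, the set $\Sigma$ has zero $\kappa$-capacity. So cut-off functions and Fatou's lemma allow the choice $\phi=v^{1/\kappa}$. This proves (\ref{hk}).

For (\ref{crude}) take $v=\rho_t(\cdot-x)$. Since
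\[ \int_He^{|y-x|^2/4nt}\,v\,dy=(1-1/n)^{-n/2}\,\Theta\big(x,\tfrac{nt}{n-1}\big)\le2n, \]
the right side of (\ref{hk}) is at most $Cn\,s^\kappa(n/t)^{\kappa/2}$.
\end{proof}

\subsection{Avoiding Thin Sets}

The factor $n^3$ in (\ref{crude}) is too large for our purpose. For all but very few centers it can be replaced by a power of $\log n$.

\begin{proposition}[\textbf{Exceptional Centers}]\label{tail}
Let $x_0\in H$, $2n\le t\le n^2$, $1/n\le\tau\le2$ and $s>0$. The set
\[ N:=\{x\in H\mid\Theta_{S(s)}(x,\tau)>\la^5(s/\sqrt\tau)^\kappa\} \]
satisfies $\Theta_N(x_0,t)\le2e^{-\la^2}$.
\end{proposition}

\begin{proof}
We take $x_0=0$. Let $B\subset H$ be any Borel set with $m:=\Theta_B(0,t)\ge e^{-\la^2}$, and put
\[ v(y):=\int_B\rho_t(x)\rho_\tau(y-x)\,dx=\rho_{t+\tau}(y)\,h(y),\qquad h(y):=\Theta_B\Big(\frac{ty}{t+\tau},\frac{t\tau}{t+\tau}\Big). \]
Lemma \ref{conc}(i) and $\tau/(t+\tau)\le1/n$ give
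\[ \tau|\nabla\log v|^2\le2Y,\qquad\text{where}\quad Y:=\frac{|y|^2}{4n(t+\tau)}+\log\frac nh\ge0. \]
The function $e^Yv$ is an explicit Gaussian, and we find
\[ \int_He^Yv\le2n^2,\quad\int_Hv\ge m,\quad\int_{\R^{n+1}}e^Yv\le2n\sqrt{4\pi(t+\tau)},\quad\int_{\R^{n+1}}v=\sqrt{4\pi\tau}\,m. \]
Normalize $v$ to a probability density, either on $H$ or on $\R^{n+1}$. In both cases the mean of $e^Y$ is at most $e^{2\la^2}$, so the mean of $Y^2$ is at most $C\la^4$. Now (\ref{trace}) and (\ref{hk}) give, with an absolute $C_2$,
\begin{align*}
\int_B\Theta(\cdot,\tau)\,\rho_t&=\int_Hv\le\frac{C\la}{\sqrt\tau}\int_{\R^{n+1}}v\le C_2\la\int_B\rho_t,\\
\int_B\Theta_{S(s)}(\cdot,\tau)\,\rho_t&=\int_{S(s)}v\le C_2\Big(\frac{\la s}{\sqrt\tau}\Big)^\kappa\int_B\Theta(\cdot,\tau)\,\rho_t.
\end{align*}
These inequalities exclude the choices
\[ B=\{\Theta(\cdot,\tau)>C_2\la\}\quad\text{and}\quad B=\{\Theta_{S(s)}(\cdot,\tau)>C_2(\la s/\sqrt\tau)^\kappa\,\Theta(\cdot,\tau)\}. \]
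So both of these sets have $\Theta_B(0,t)<e^{-\la^2}$. They cover $N$, because $C_2^2\la^{\kappa+1}\le\la^5$.
\end{proof}

Next we pass from fixed times to time intervals.

\begin{lemma}[\textbf{Hitting Estimate}]\label{hit}
For $x\in\reg$ and $s^2\le t_1\le t_2$,
\[ \P_x\big(\Theta(X_u,s^2)>1+2\ve\text{ for some }u\in[t_1,t_2]\big)\le\frac{C\la}{s^2}\int_{t_1-s^2}^{t_2+s^2}\P_x(X_u\in S(2s))\,du. \]
\end{lemma}

\begin{proof}
Scale so that $s=1$. It suffices to bound the probability for an interval $[b,b+1]$ by $C\la$ times the integral over $[b-1,b+1]$.

On the latter interval let $V_u=\Theta(X_u,b+2-u)$. Then $\Theta(X_u,1)\le V_u\le\Theta(X_u,4)$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1+\ve]$ and $\chi=1$ on $[1+2\ve,\infty)$. The bounded process $(u-b+1)\chi(V_u)$ starts at $0$. By It\^o's formula, (\ref{defect}) and Lemma \ref{conc}(i), its drift is at most $C\la\cdot1_{\{V_u>1+\ve\}}$. Stop it at the first $u\ge b$ with $V_u\ge1+2\ve$, where it is at least $1$, and take expectations.
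\end{proof}

\section{From Brownian Motion to Skin Uniform Curves}

We prove two statements which each concern a single scale, (T1) and (T2) in Proposition \ref{key}. The first lets a curve advance to the next scale. The second lets two such curves meet.

\subsection{Overlapping Heat Kernels}

For $x,y\in\reg$ we define the \emph{overlap}
\[ \ov_t(x,y):=\int_H\min\{p_t(x,\cdot),p_t(y,\cdot)\}=1-\sup_{0\le\phi\le1}\big(\E_x\phi(X_t)-\E_y\phi(X_t)\big). \]
The second expression shows that it is nondecreasing in $t$. A \emph{coupling} is a pair $X,Y$ of Brownian motions on $\reg$, started at $x$ and $y$, with respect to a common filtration. For any coupling and any stopping time $\sigma<t$, the strong Markov property gives
\begin{equation}\label{markov}
\ov_t(x,y)\ge\E\,\ov_{t-\sigma}(X_\sigma,Y_\sigma).
\end{equation}

\begin{lemma}\label{near}
If $\Theta(x,s^2)\le1+2\ve$ and $|x-y|\le s/\la$, then $\ov_{s^2}(x,y)\ge1/2$.
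\end{lemma}

\begin{proof}
Let $B=\{p_{s^2}(y,\cdot)>p_{s^2}(x,\cdot)\}$. By (\ref{dom}) and Lemma \ref{conc}(i),
\[ 2-\ov_{s^2}(x,y)\le\Theta_B(y,s^2)+\Theta_{H\setminus B}(x,s^2)\le\Theta(x,s^2)+2/\sqrt\la\le3/2.\qedhere \]
\end{proof}

The idea of the next lemma is Neel's \cite{N}. In codimension one, the motions can be coupled so that $\log|X-Y|$ has no upward drift. We allow a small error in order to have smooth coefficients.

\begin{lemma}[\textbf{Coupling}]\label{couple}
Let $|x-y|\le d$, $T\ge d^2$ and $0<\eta<1$. There are a coupling and a stopping time $\sigma\in[d^2,T]$ such that, with probability at least $1/(3\log(8/\eta))$,
\[ |X_\sigma-Y_\sigma|\le\eta d,\qquad\text{or else}\qquad\sigma=T\text{ and }|X_T-Y_T|\le8d. \]
\end{lemma}

\begin{proof}
Let $W,W'$ be independent Brownian motions in $\R^{n+1}$. For a field $\Gamma(x,y)$ of matrices with operator norm $\|\Gamma\|\le1$, consider
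\[ dX=\sqrt2\,\Pi_X\,dW,\qquad dY=\sqrt2\,\Pi_Y\big(\Gamma\,dW+(I-\Gamma\Gamma^T)^{1/2}dW'\big). \]
A solution is a coupling. The difference $Z=X-Y$ is a martingale with covariance $2Q\,dt$, where
\[ Q=\Pi_x+\Pi_y-\Pi_y\Gamma\Pi_x-\Pi_x\Gamma^T\Pi_y. \]
Up to time $d^2$ we take $\Gamma=I$. Then $\tr Q=\tr(\Pi_x-\Pi_y)^2\le2$, so $\E|Z_{d^2}|^2\le5d^2$. Hence $|Z_{d^2}|\le4d$ with probability at least $11/16$.

For $x\ne y$ let $e=(x-y)/|x-y|$ and $R=I-2ee^T$. The drift of $\log|Z|$ is $\tr(QR)/|Z|^2$. Write $|\langle\nu(x),e\rangle|=\cos\alpha$ and $|\langle\nu(y),e\rangle|=\cos\beta$ with $\alpha,\beta\in[0,\pi/2]$. Then
\[ \tfrac12\tr(QR)=n-2+\cos^2\alpha+\cos^2\beta-\tr(\Gamma\,\Pi_xR\Pi_y). \]
The matrix $\Pi_x(R\Pi_yR)$ is a product of two projections onto hyperplanes. So the singular values of $\Pi_xR\Pi_y$ add up to $n-1+|\langle\nu(x),R\nu(y)\rangle|$, and
\[ \min_{\|\Gamma\|\le1}\tfrac12\tr(QR)=\cos(\alpha+\beta)\cos(\alpha-\beta)-|\langle\nu(x),R\nu(y)\rangle|. \]
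This is nonpositive, since $|\langle\nu(x),R\nu(y)\rangle|\ge\cos\alpha\cos\beta-\sin\alpha\sin\beta$ and $0\le\cos(\alpha-\beta)\le1$.

As $\tr(QR)$ is affine in $\Gamma$, a partition of unity gives a smooth field $\Gamma$ off the diagonal with $\|\Gamma\|<1$ and $\tr(QR)<(\eta d)^2/10T$. We use it from time $d^2$ until
\[ \sigma:=T\wedge\inf\{t\ge d^2\mid|Z_t|\notin(\eta d,8d)\}, \]
and take $\Gamma=I$ afterwards. If $|Z_{d^2}|\le\eta d$, the desired event has occurred. If $\eta d<|Z_{d^2}|\le4d$, the nonnegative variable $\log(|Z_\sigma|/\eta d)$ has conditional mean at most $\log(4/\eta)+1/10$. So $|Z_\sigma|<8d$ with conditional probability at least $1/(2\log(8/\eta))$.
\end{proof}

\begin{proposition}[\textbf{Overlap}]\label{overlap}
Let $x,y\in\reg$, $|x-y|\le d$ and $T\ge d^2$. If $\P_x(X_T\in S(8\la d))\le\la^{-2}$, then
\[ \ov_t(x,y)\ge3\la^{-2}\quad\text{for all }t\ge T+(8\la d)^2. \]
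\end{proposition}

\begin{proof}
Put $s=n^{-4/(\kappa-2)}d$. By Lemma \ref{hit} and (\ref{crude}), we have $\Theta(X_u,s^2)\le1+2\ve$ for all $u\in[d^2,T]$, except with probability
\[ \frac{C\la}{s^2}\int_{d^2/2}^\infty n^3\Big(\frac{2s}{\sqrt u}\Big)^\kappa du\le C\la n^3(s/d)^{\kappa-2}\le\la^{-2}. \]
Use Lemma \ref{couple} with $\eta d=s/\la$, so that $\log(8/\eta)\le C\la$. With probability at least $1/(C\la)-2\la^{-2}\ge6\la^{-2}$, the pair $(X_\sigma,Y_\sigma)$ satisfies the hypotheses of Lemma \ref{near}, either at scale $s$ or at scale $8\la d$. Now apply (\ref{markov}).
\end{proof}

\subsection{Passing from One Scale to the Next}

For a function $f$ on an open set $U\subset\reg$, the condition $|\nabla f|\le1$ means that $f$ is $1$-Lipschitz along curves in $U$. Such a function may jump across the complement of $U$. We first treat paths which stay in $U$.

\begin{lemma}\label{davies}
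Let $f$ be bounded on $U$ with $|\nabla f|\le1$. For $x\in\reg$, $t\ge n$ and $\tau,L\ge0$,
\[ \P_x\big(X_{[t,t+\tau]}\subset U\text{ and }|f(X_{t+\tau})-f(X_t)|\ge L\big)\le n^2e^{3\tau-L}. \]
\end{lemma}

\begin{proof}
Let $b=\sqrt{n/2t}\le1$ and $m(z)=(4\pi t)^{-n/2}e^{n/2-b|z-x|}$. Then $p_t(x,\cdot)\le\rho_t(\cdot-x)\le m$. By (\ref{area}) and Stirling's formula,
\[ \int_Hm\le n\,\omega_n\,n!\,b^{-n}(4\pi t)^{-n/2}e^{n/2}\le Cn. \]
Let $P^U_\tau$ be the Dirichlet heat semigroup of $U$. The weighted estimate of Davies \cite{D} says that $e^{-\psi}P_\tau^Ue^\psi$ has norm at most $e^{k^2\tau}$ on $L^2(U)$ if $\psi$ is bounded and $|\nabla\psi|\le k$. By truncation we may apply it to $\psi=f+b|\cdot-x|/2$, with $k=3/2$:
\[ \int_Um\,e^{-f}P^U_\tau e^f=\int_U\sqrt m\;e^{-\psi}P_\tau^U\big(e^\psi\sqrt m\big)\le Cn\,e^{3\tau}. \]
The claim follows from Markov's inequality, applied for $f$ and for $-f$.
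\end{proof}

The main point of the paper is that the condition of staying in $U$ can be dropped for suitable superlevel sets $U$ of $\delta$.

\begin{proposition}[\textbf{Thick Passages}]\label{key}
Let $a:=\la^{8+15/(\kappa-2)}\sqrt n$ and $U(t):=\{\delta>\sqrt t/a\}$. For all $t>0$ and $x,y\in\reg$ we have:
\begin{description}
\item[(T1)] Let $f$ be bounded on $U(t)$ with $|\nabla f|\le1$, and let $t\le t'\le t''\le16t$. With $\P_x$-probability at least $1-3\la^{-5}$,
\[ X_{t'},X_{t''}\in U(t)\quad\text{and}\quad|f(X_{t''})-f(X_{t'})|\le a\sqrt t. \]
\item[(T2)] If $|x-y|\le\sqrt t/a$, then $\ov_t(x,y)\ge3\la^{-2}$.
\end{description}
\end{proposition}

\begin{proof}
Both statements are scaling invariant, so we take $t=3n$. We fix
\[ d=\la^{-5},\qquad\tau=(d/\la)^2=\la^{-12},\qquad s=\la^{-15/(\kappa-2)}\sqrt\tau,\qquad U=\{\delta>s/\la\}. \]
Then $\sqrt t/a=\sqrt3\,s/\la^2$. So $U\subset U(t)$ and $\sqrt t/a\le d$. We call an event \emph{negligible} if its $\P_x$-probability is at most $n^Ce^{-\la^2}$. A union of $n^C$ such events is again negligible.

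\head{Step 1 (Proof of (T2))} We have $\la^5(8\sqrt2\,\la d)^\kappa\le\la^{-2}/2$. By Proposition \ref{tail} and (\ref{dom}), for each $u\in[2n,n^2]$ the event
\begin{equation}\label{g1}
\P_{X_u}\big(X_{1/2}\in S(8\la d)\big)>\la^{-2}/2
\end{equation}
is negligible. Hence $\P_x(X_{2n+1/2}\in S(8\la d))\le\la^{-2}$, and (T2) follows from Proposition \ref{overlap}.

\head{Step 2 (Good Points)} Let $G\subset U$ be the set of points $z$ with
\begin{description}
\item[(G1)] $\P_z(X_{1/2}\in S(8\la d))\le\la^{-2}$,
\item[(G2)] $\P_z(X_{[0,1]}\subset U\text{ and }|f(X_1)-f(z)|>\la^2)\le\la^{-2}/2$,
\item[(G3)] $\P_z(X_{[0,1]}\not\subset U)\le\la^{-2}/2$.
\end{description}
We claim that
\begin{equation}\label{pair}
|f(z)-f(z')|\le2\la^2\quad\text{for all }z,z'\in G\text{ with }|z-z'|\le d.
\end{equation}
By (G1) and Proposition \ref{overlap}, $\min\{p_1(z,\cdot),p_1(z',\cdot)\}$ has mass at least $3\la^{-2}$. By (G2) and (G3), at most $\la^{-2}$ of this mass lies outside $\{w\in U\mid|f(w)-f(z)|\le\la^2\}$. The same holds for $z'$. So the two sets meet, which proves (\ref{pair}).

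\head{Step 3 (Good Points are Abundant along the Path)} Let
\[ G^+:=\{z\in\reg\mid\P_z(X_\tau\notin G)\le\la^{-5}\}. \]
We claim that the event $X_u\notin G^+$ is negligible for each $u\in[2n,50n]$.

By (\ref{g1}), it is negligible that $X_{u+\tau}$ violates (G1). By Lemma \ref{davies} and Markov's inequality, the same holds for (G2). So outside a negligible event, the point $z=X_u$ satisfies
\[ \P_z(X_\tau\text{ violates (G1) or (G2)})\le1/n. \]
Points outside $U$ violate (G3), so it remains to treat this condition. By Markov's inequality, Corollary \ref{thick} and Lemma \ref{hit},
\[ \P_z(X_\tau\text{ violates (G3)})\le2\la^2\,\P_z(X_{[\tau,\tau+1]}\not\subset U)\le\frac{C\la^3}{s^2}\int_{\tau/2}^2\P_z(X_v\in S(2s))\,dv. \]
Apply Proposition \ref{tail} for each $v$, and use Fubini's theorem. Outside a negligible event, the integrand for $z=X_u$ is at most $\la^5(2s/\sqrt v)^\kappa$, except on a set of $v$ of measure at most $1/n$. The right side is then at most
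\[ C\la^8(s/\sqrt\tau)^{\kappa-2}+C\la^3/(ns^2)\le\la^{-6}. \]
This proves the claim.

Now consider the open set $O:=\{z\in\reg\mid\Theta_G(z,\tau)>1/2\}$. By Lemma \ref{conc}(i),
\begin{equation}\label{shift}
\min\{\Theta_B(\cdot,\tau),2\}\text{ changes by at most }1/8\text{ over distances}\le\la^{-7},\text{ for every }B.
\end{equation}
On $G^+$ we have $\Theta_G(\cdot,\tau)\ge3/4$. So $O$ contains all regular points within Euclidean distance $\la^{-7}$ of $G^+$.

Cut $[2n,50n]$ into intervals of length $n^{-3}$. On one such interval, a given coordinate of $X$ moves by more than $1/n$ with probability at most $2e^{-n/4}$. Also $\sqrt{n+1}/n\le\la^{-7}$. Applying the claim at the endpoints of the intervals, we find that
\begin{equation}\label{stay}
X_{[2n,50n]}\subset O\quad\text{outside a negligible event.}
\end{equation}

\head{Step 4 (Medians)} For $z\in O$, let $F(z)$ be a median of $f$ with respect to the measure $1_G\,\rho_\tau(\cdot-z)$. Let $z,z'\in O$ with $|z-z'|\le\la^{-7}$. By (\ref{shift}), the two sets
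\[ G\cap\{f\le F(z)\}\quad\text{and}\quad G\cap\{f\ge F(z')\} \]
have $\rho_\tau(\cdot-z)$-measure at least $1/8$. By Lemma \ref{conc}(ii) their distance is less than $\la\sqrt\tau=d$. So (\ref{pair}) gives $F(z')\le F(z)+2\la^2$.

Let $d_O\in[0,\infty]$ be the length distance in $O$. Subdividing curves, we get
\[ |F(z)-F(z')|\le2\la^2+2\la^9d_O(z,z')\quad\text{for all }z,z'\in O. \]
Hence the bounded function $\tilde F(z):=\inf_{z'\in O}(F(z')+2\la^9d_O(z,z'))$ satisfies $|\tilde F-F|\le2\la^2$ and $|\nabla\tilde F|\le2\la^9$ on $O$. Apply Lemma \ref{davies} to $\tilde F/2\la^9$ with $L=150n$, and note that $t''-t'\le45n$. Together with (\ref{stay}) this gives
\begin{equation}\label{label}
|\tilde F(X_{t''-\tau})-\tilde F(X_{t'-\tau})|\le300\la^9n\quad\text{outside a negligible event.}
\end{equation}

\head{Step 5 (Proof of (T1))} Let $z\in G^+$. By (\ref{pair}), the set $G\cap\{f>F(z)+2\la^2\}$ has distance at least $d$ from $G\cap\{f\le F(z)\}$. By Lemma \ref{conc}(ii), its $\rho_\tau(\cdot-z)$-measure is less than $1/n$. The same holds for $G\cap\{f<F(z)-2\la^2\}$. Therefore
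\[ \P_z\big(X_\tau\in G\text{ and }|f(X_\tau)-\tilde F(z)|\le4\la^2\big)\ge1-\la^{-5}-2/n. \]
By Step 3 this applies, outside a negligible event, to $z=X_{t'-\tau}$ and to $z=X_{t''-\tau}$. We combine it with (\ref{label}). With probability at least $1-3\la^{-5}$, both $X_{t'}$ and $X_{t''}$ lie in $G\subset U(t)$, and
\[ |f(X_{t''})-f(X_{t'})|\le300\la^9n+8\la^2\le a\sqrt t.\qedhere \]
\end{proof}

\subsection{Assembly of the Curves}\label{assembly}

With a view to Theorem \ref{T3}, we use (T1) and (T2) only with the weaker bounds $1-\beta$, where $\beta:=\la^{-4}$, and $\la^{-2}$.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
\textbf{Step 1 (Reachable Sets)} Let $p\in\reg$. Call a unit speed curve $\gamma$ starting at $p$ \emph{admissible} if $s\le2a^2\,\delta(\gamma(s))$ for all $s$. Let $f_p(z)\in[0,\infty]$ be the infimum of the lengths of admissible curves ending at $z$.

An admissible curve stays admissible when it is prolonged within $U(4^k)=\{\delta>2^k/a\}$, as long as its total length is at most $a2^{k+1}$. Hence $f=\min\{f_p,a2^{k+1}\}$ satisfies $|\nabla f|\le1$ on $U(4^k)$. For $k\in\mathbb Z$ put
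\[ \Omega_k=\Omega_k(p):=U(4^k)\cap\{f_p<a2^k\},\qquad T_k:=4^{k+1}. \]
Let $j<k$. The times $t'=T_k-T_j$ and $t''=T_{k+1}-T_j$ lie in $[4^k,16\cdot4^k]$, and $t''\ge4^{k+1}$. Apply (T1) to $f$ with $t=4^k$, and to the zero function with $t=4^{k+1}$. For every $x\in\reg$ we get
\begin{equation}\label{next}
\P_x\big(X_{T_k-T_j}\in\Omega_k\text{ and }X_{T_{k+1}-T_j}\notin\Omega_{k+1}\big)\le2\beta.
\end{equation}

\textbf{Step 2 (Restarting)} The errors in (\ref{next}) cannot be summed over all scales, so we choose a new starting point at each scale. We claim that for every $j$ there is an $x_j\in\Omega_j$ with
\begin{equation}\label{restart}
\P_{x_j}\big(X_{T_{j+1}-T_j}\notin\Omega_{j+1}\big)\le4\beta.
\end{equation}
Near $p$ we have $f_p=d_H(p,\cdot)$. For $j\to-\infty$, the rescaled motion from $p$ converges to Euclidean Brownian motion. By Chebyshev's inequality, the probability in (\ref{restart}) for $x_j=p$ is then at most $6n/a^2+o(1)<4\beta$.

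Suppose $x_j$ is given. The event $X_{T_{j+1}-T_j}\in\Omega_{j+1}$ has $\P_{x_j}$-probability at least $1/2$. By (\ref{next}), conditionally on this event, $X_{T_{j+2}-T_j}\notin\Omega_{j+2}$ has probability at most $4\beta$. By the Markov property, some point $x_{j+1}\in\Omega_{j+1}$ satisfies (\ref{restart}).

\textbf{Step 3 (Joining Two Curves)} Let $p\ne q$ be regular points. Choose $j$ and $k$ with
\[ |p-q|/2<a2^j\le|p-q|,\qquad6a^2\le2^{k-j}<12a^2. \]
Then $k-j\le2\la$. Let $x_j\in\Omega_j(p)$ and $y_j\in\Omega_j(q)$ be as in Step 2, and put $t=T_k-T_j\ge4^k$. Since
\[ |x_j-y_j|\le3|p-q|<6a2^j\le\sqrt t/a, \]
(T2) gives $\ov_t(x_j,y_j)\ge\la^{-2}$. By (\ref{next}) and (\ref{restart}),
\[ \P_{x_j}(X_t\notin\Omega_k(p))+\P_{y_j}(X_t\notin\Omega_k(q))\le2\big(4\beta+2\beta(k-j)\big)\le10\la^{-3}<\la^{-2}. \]
So $\Omega_k(p)$ and $\Omega_k(q)$ have a common point. It is reached from $p$ and from $q$ by admissible curves of length less than $a2^k$. Their union $\gamma$ satisfies
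\[ l(\gamma)\le24a^2|p-q|,\qquad l_{min}(\gamma(z))\le2a^2\,\delta(z). \]
As $a^2=n\la^{16+30/(\kappa-2)}$, this proves (\ref{main}) for regular endpoints.

For arbitrary $p\ne q$ in $H$, approximate by regular points and apply Arzel\`a--Ascoli. We get a $1$-Lipschitz curve $\gamma:[0,L]\to H$ with $L\le24a^2|p-q|$ and $\min\{s,L-s\}\le2a^2\delta(\gamma(s))$. In particular its interior avoids $\Sigma$.
\end{proof}

\subsection{Compact Minimizers}\label{compact}

\begin{proof}[Proof of Theorem \ref{T3}]
Near each of its points, the support of $H$ is a single minimizing boundary. This follows from the local decomposition of minimizing currents and the strict maximum principle \cite{S}, cf.\ the appendix of \cite{L1}. Hence any sequence of blow-ups of $H$, with varying centers, subconverges to an oriented minimal boundary $H_\infty\subset\R^{n+1}$. Near regular points of $H_\infty$ the convergence is smooth and has multiplicity one.

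We consider Brownian motion on $\reg$, and we count extinction as failure in every event. We claim that there is a $t_H>0$ with the following property. For $t\le t_H$, (T1) and (T2) hold on $H$ with $2a$ in place of $a$ and with the bounds $1-\la^{-4}$ and $\la^{-2}$, provided that
\begin{equation}\label{extra}
\delta(x),\delta(y)\ge n^{-2}\sqrt t\qquad\text{and}\qquad0\le f\le4a\sqrt t.
\end{equation}

Suppose this fails along a sequence $t_i\to0$, with data $x_i,y_i,f_i,t_i',t_i''$. Blow up at $x_i$ so that $t_i$ becomes $1$, and pass to a subsequence along which the hypersurfaces, points and times converge. By (\ref{extra}), $H_\infty$ has bounded curvature near the limit points $x,y$, so they are regular. Smooth convergence gives $\liminf\delta_i\ge\delta_\infty$, locally uniformly on the regular part. By Arzel\`a--Ascoli, we may assume that the $f_i$ converge locally uniformly on $\{\delta_\infty>1/a\}$ to a bounded $f$ with $|\nabla f|\le1$.

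Apply Proposition \ref{key} to $H_\infty$. In the event of (T1), require in addition that $X_{[0,16]}$ lies in a smooth domain $V$ with compact closure in the regular part, and that $X_{t'},X_{t''}$ lie in a compact subset of $V\cap\{\delta_\infty>1/a\}$. For large enough such sets the probability still exceeds $1-4\la^{-5}$. The Dirichlet heat kernels of the corresponding domains in the blow-ups converge locally uniformly to that of $V$. So (T1) holds in the claimed form for large $i$. Likewise, for large $V$ the Dirichlet heat kernels from $x$ and $y$ have overlap greater than $2\la^{-2}$, which gives (T2) for large $i$. This contradiction proves the claim.

Now repeat Ch.\ref{assembly} with $2a$ in place of $a$. The functions $f$ used there satisfy (\ref{extra}). The starting points $x_j,y_j$ have $\delta>2^j/2a$ and are used only at times with $\sqrt t\le24(2a)^22^j$. Since $24(2a)^3\le n^2$, they satisfy (\ref{extra}) as well. When $d_M(p,q)$ is small enough, all the times involved are at most $t_H$.
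\end{proof}

\section{Cones with Large Curvature Everywhere}\label{lower}

On the Simons cones, $|A|(x)=\sqrt{n-1}/|x|$, which only gives a lower bound of order $\sqrt n$ for $c_n$. We need cones on which $|A|(x)$ is at least of order $n/|x|$ at \emph{every} regular point.

Let $\mathbb O=\R^8$ be the octonions and $k\ge2$. On $\mathbb O^k$ put
\[ \Phi(x_1,\dots,x_k):=\mathrm{Re}\big(x_1(x_2(\cdots x_k))\big),\qquad\mathcal C_k:=\{\Phi=0\}. \]
Cui \cite[Theorem 13.3]{Cu} proved that $\mathcal C_k=\p\{\Phi<0\}$ is area minimizing. A short proof is included in the Appendix. We write
\[ r_i=|x_i|,\qquad P=r_1\cdots r_k,\qquad w_i=r_i^{-2},\qquad w=w_1+\dots+w_k. \]

\begin{lemma}\label{curv}
At every regular point $x\in\mathcal C_k$ we have $|A|(x)\ge\sqrt6\,(k-1)/|x|$.
\end{lemma}

\begin{proof}
By continuity we may assume $P\ne0$. The octonion norm is multiplicative, so $\Phi$ is a linear function of $x_i$ with $|\nabla_{x_i}\Phi|=P/r_i$. Thus $|\nabla\Phi|=P\sqrt w$, and the diagonal $8\times8$ blocks of $\nabla^2\Phi$ vanish. For $j\ne i$, the linear map $x_j\mapsto\nabla_{x_i}\Phi$ multiplies lengths by $P/r_ir_j$. So
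\[ \frac{|\nabla^2\Phi|^2}{|\nabla\Phi|^2}=8V,\qquad\text{where}\quad V:=\frac1w\sum_{i\ne j}w_iw_j=\sum_iw_i\Big(1-\frac{w_i}w\Big). \]
With $\nu=\nabla\Phi/|\nabla\Phi|$ we also have
\[ \frac{|\nabla^2\Phi\cdot\nu|^2}{|\nabla\Phi|^2}=\big|\nabla\log(P\sqrt w)\big|^2=\sum_iw_i\Big(1-\frac{w_i}w\Big)^2\le V. \]
The form $A$ is the restriction of $\nabla^2\Phi/|\nabla\Phi|$ to $\nu^\perp$. Hence $|A|^2\ge8V-2V$. Finally, the Cauchy--Schwarz inequality gives $V\ge w-\max_iw_i\ge(k-1)^2/|x|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $k=\lfloor(n+1)/8\rfloor$ and $H=\mathcal C_k\times\R^{n+1-8k}$. By Lemma \ref{curv}, every skin transform satisfies $\delta_{\bp}(z)\le|z|/(\sqrt6(k-1))$ on $\reg$.

Take regular points $p,q$ with $|q|=1$ and $|p|$ small. A $c$-skin uniform curve from $p$ to $q$ contains a point $z$ with $|z|=1/2$. There
\[ \frac12-|p|\le l_{min}(\gamma(z))\le\frac c{2\sqrt6\,(k-1)}. \]
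Letting $p\to0$, we get $c\ge\sqrt6\,(k-1)\ge\frac{\sqrt6}8(n-14)\ge\frac3{10}(n-14)$.
\end{proof}

\section{Appendix: Minimality of the Cones $\mathcal C_k$}

We verify Cui's result by a subcalibration, in the manner of De Philippis and Paolini \cite{DP}. We keep the notation of Ch.\ref{lower} and work on $\{P\ne0\}$.

Write $\Phi=P\sin\theta$ with $|\theta|\le\pi/2$. As a function of $x_i/r_i\in S^7$, $\sin\theta$ is a linear function of norm one. Hence $|\nabla\sin\theta|^2=w\cos^2\theta$ and $\Delta\sin\theta=-7w\sin\theta$. For $|\theta|<\pi/2$ we get
\[ |\nabla\theta|^2=w,\qquad\Delta\theta=-6w\tan\theta,\qquad\nabla\theta\perp\nabla r_i. \]
The fields $N=w^{-1/2}\nabla\theta$ and $Y=w^{-1/2}\sum_ir_i^{-1}\nabla r_i$ are orthonormal, with
\[ \dv N=-6\sqrt w\tan\theta,\qquad\dv Y=6\sqrt w+w^{-3/2}\sum_iw_i^2\ge6\sqrt w. \]
Define a locally Lipschitz unit field by
\[ \xi=\cos2\theta\cdot N+\sin2\theta\cdot Y\ \text{ for }|\theta|\le\pi/4,\qquad\xi=\pm Y\ \text{ for }\pm\theta\ge\pi/4. \]
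For $0\le\theta<\pi/4$,
\[ \dv\xi\ge\sqrt w\,\big(-6\tan\theta\cos2\theta-2\sin2\theta+6\sin2\theta\big)=\sqrt w\,\tan\theta\,(6-4\cos^2\theta)\ge0. \]
For $\theta>\pi/4$ we have $\dv\xi=\dv Y>0$, and $\dv\xi$ is odd in $\theta$. So $\dv\xi\le0$ on $E=\{\Phi<0\}$ and $\dv\xi\ge0$ outside $E$. On $\p E$, the field $\xi$ is the outer normal.

Let $E'$ have locally finite perimeter and agree with $E$ outside a compact subset of a ball $B$. The set $\{P=0\}$ has codimension $8$. It can be cut off by functions whose gradients have arbitrarily small norm in $L^1(B)$. The divergence theorem then gives
\[ \mathrm{Per}(E',B)-\mathrm{Per}(E,B)\ge\int_B(1_{E'}-1_E)\dv\xi\ge0. \]
Thus $\mathcal C_k$ is an oriented minimal boundary.\hfill$\Box$

\small
\begin{thebibliography}{CLY}
\bibitem[BG]{BG} Bombieri, E. and Giusti, E.: Harnack's inequality for elliptic differential equations on minimal surfaces, Invent. Math. 15 (1972), 24--46
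\bibitem[CN]{CN} Cheeger, J. and Naber, A.: Quantitative stratification and the regularity of harmonic maps and minimal currents, Comm. Pure Appl. Math. 66 (2013), 965--990
\bibitem[CLY]{CLY} Cheng, S.-Y., Li, P. and Yau, S.-T.: Heat equations on minimal submanifolds and their applications, Amer. J. Math. 106 (1984), 1033--1065
\bibitem[Cu]{Cu} Cui, H.: Laplacian algebras and subcalibrations for minimal hypercones, arXiv:2609.17217
\bibitem[D]{D} Davies, E.B.: Heat kernel bounds, conservation of probability and the Feller property, J. Anal. Math. 58 (1992), 99--119
\bibitem[DP]{DP} De Philippis, G. and Paolini, E.: A short proof of the minimality of Simons cone, Rend. Sem. Mat. Univ. Padova 121 (2009), 233--241
\bibitem[F]{F} Federer, H.: Real flat chains, cochains and variational problems, Indiana Univ. Math. J. 24 (1974), 351--407
\bibitem[Gi]{Gi} Giusti, E.: Minimal Surfaces and Functions of Bounded Variation, Birkh\"auser (1984)
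\bibitem[HS]{HS} Hardt, R. and Simon, L.: Area minimizing hypersurfaces with isolated singularities, J. Reine Angew. Math. 362 (1985), 102--129
\bibitem[KZ]{KZ} Koskela, P. and Zhong, X.: Hardy's inequality and the boundary size, Proc. Amer. Math. Soc. 131 (2003), 1151--1158
\bibitem[Le]{Le} Ledoux, M.: The Concentration of Measure Phenomenon, AMS (2001)
\bibitem[L1]{L1} Lohkamp, J.: Skin structures on minimal hypersurfaces, arXiv:1512.08249
\bibitem[L2]{L2} Lohkamp, J.: Hyperbolic unfoldings of minimal hypersurfaces, arXiv:1805.02180
\bibitem[L3]{L3} Lohkamp, J.: Potential theory on minimal hypersurfaces I: Singularities as Martin boundaries, arXiv:1810.03153
\bibitem[N]{N} Neel, R.W.: A martingale approach to minimal surfaces, J. Funct. Anal. 256 (2009), 2440--2472
\bibitem[S]{S} Simon, L.: A strict maximum principle for area minimizing hypersurfaces, J. Diff. Geom. 26 (1987), 327--335
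\bibitem[W]{W} White, B.: A local regularity theorem for mean curvature flow, Ann. of Math. 161 (2005), 1487--1519
\end{thebibliography}
\end{document}
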